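# A short proof of asymptotic equivalence for volatility under microstructure noise, with the sharp smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiß proved that noisy high-frequency observations of a Gaussian martingale are asymptotically equivalent to a Gaussian shift with drift $\sqrt{2\sigma}$ when $\sigma^2$ is Hölder continuous of order $\alpha>(1+\sqrt5)/4$. We give a short, self-contained proof from matrix estimates and one application of Girsanov's theorem. The proof works for every $\alpha>1/2$ and gives a rate. We also show that equivalence fails for $\alpha\le1/2$.

## 1. Introduction

Fix $\delta>0$, $0<a\le R$ and $0<\alpha\le1$. The parameter $\sigma^2:[0,1]\to\mathbb R$ ranges over the class given by
$$\sigma^2\ge a,\qquad \|\sigma^2\|_\infty+\sup_{x\ne y}\frac{|\sigma^2(x)-\sigma^2(y)|}{|x-y|^\alpha}\le R .$$
We compare the experiments
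$$\mathcal E_n:\quad Y_i=\int_0^{i/n}\sigma(x)\,dB_x+\varepsilon_i,\qquad i=1,\dots,n,$$
$$\mathcal G_n:\quad dY_x=\sqrt{2\sigma(x)}\,dx+\delta^{1/2}n^{-1/4}\,dW_x,\qquad x\in[0,1].$$
Here $B$ and $W$ are standard Brownian motions, and the $\varepsilon_i$ are i.i.d. $N(0,\delta^2)$, independent of $B$.

The deficiency $d(\mathcal E,\mathcal G)$ is the infimum, over Markov kernels, of the worst-case total variation error in simulating $\mathcal G$ from $\mathcal E$. The Le Cam distance $\Delta$ is the larger of the two deficiencies.

### Previous results

The main theorem of Reiß [13, 14] states that $\Delta(\mathcal E_n,\mathcal G_n)\to0$ for $\alpha>(1+\sqrt5)/4\approx0.81$. In [14] he shows that equivalence fails for $\alpha<1/3$ and poses the remaining range as an open problem.

To my knowledge, his is the only existing proof. Holtz [8] reaches Sobolev regularity above $1/2$ for semiparametric efficiency bounds, using a local equivalence. The general scheme for Gaussian covariance experiments in [3] requires uniformly bounded spectra and a much smaller effective dimension than occurs here.

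### What is new

**Theorem 1.** If $1/2<\alpha\le1$, then
$$\Delta(\mathcal E_n,\mathcal G_n)=O\big(n^{-(2\alpha-1)/(8\alpha+4)}\big).$$

**Theorem 2.** If $\alpha\le1/2$ and $a<R$, then $\liminf_n\Delta(\mathcal E_n,\mathcal G_n)>0$.

Theorem 1 contains Reiß's theorem, and smoother classes follow by inclusion. The two theorems together settle his problem. The bound in Theorem 1 has the order known to be exact for density estimation from $\sqrt n$ observations [11]; I do not claim that it is optimal here.

The main contribution is the simpler proof of Theorem 1, which occupies Sections 2–6.

| Proof in [13, 14] | Proof here |
|---|---|
| Passage to continuous observation of the price, then to piecewise constant volatility | Not needed |
| Reconstruction of omitted block coefficients, which forces $\alpha>0.81$ | The inequality $(x-y)^2\le2x^2+2y^2$ |
| Grama–Nussbaum theory [7], which rests on a Hungarian construction, adapted to $n$-dependent families; the Brown–Low theorem [2] | Lemmas 3 and 4, proved in full |
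| A sup-norm pilot estimator and a globalisation theorem | One scalar estimate from the adjacent block |

No asymptotic equivalence theorem, strong approximation or central limit theorem is used.

Several ideas are borrowed. Section 2 applies Dirichlet–Neumann bracketing [12] to experiments. Lemma 3 combines Le Cam's coupling of likelihood ratios [9] with Föllmer's drift [5], in the spirit of the martingale embeddings of [4]. Lemma 4 uses unbalanced Haar bases [6] and plays the role of the dyadic quantile coupling in [1]. The two-step exchange in Section 6 is Nussbaum's [10] and is also used by Reiß.

### Notation and standard facts

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $a,R,\alpha,\delta$, and $n$ is large. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The diagonal matrix with diagonal $h$ is $D_h$, and $\mathbf 1$ is the all-ones vector.

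The Hellinger distance $H$ satisfies $\mathrm{TV}\le H\le\sqrt{\mathrm{KL}}$ and does not increase under Markov kernels. Its square is subadditive over products. If two joint laws share a marginal, their $H^2$ is the mean of the $H^2$ between the conditional laws.

For standard normal $\zeta$ and symmetric $S$, the variable $\zeta^\top S\zeta$ has mean $\operatorname{tr}S$, variance $2\|S\|_F^2$, and fourth central moment at most $60\|S\|_F^4$.

## 2. Reduction to independent blocks

Put
$$\ell=\delta\sqrt n,\qquad g(t)=\sqrt2\,t^{1/4},\qquad \theta_i=n\int_{(i-1)/n}^{i/n}\sigma^2(x)\,dx .$$
Then $\theta_i\in[a,R]$ and
$$|\theta_i-\theta_k|\le R\,(|i-k|/n)^\alpha.\tag{1}$$

With $Y_0=0$, the increments $\sqrt n\,(Y_i-Y_{i-1})$ determine the data of $\mathcal E_n$. Their law is
$$N(0,D_\theta+\ell^2L),\qquad x^\top Lx=\sum_{i<n}(x_i-x_{i+1})^2+x_n^2.\tag{2}$$

In $\mathcal G_n$, replace $\sigma^2$ by the step function with values $\theta_i$. The drift $g(\sigma^2)$ changes by $O(n^{-\alpha})$, so the law changes by $O(n^{1/4-\alpha})$ in Hellinger distance. The increments over the $n$ cells are now sufficient. Multiplied by $n$, they form the experiment
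$$\widetilde{\mathcal G}:\quad N(g(\theta),\ell I),$$
where $g$ acts coordinatewise.

Split $\{1,\dots,n\}$ into $K=2\lceil n^{1/(4\alpha+2)}\rceil$ consecutive blocks whose sizes differ by at most one. Put $r=K^{-\alpha}$. Each block size $m$ satisfies
$$m/\ell\asymp r^{-2}.\tag{3}$$
On a block, relabelled $\{1,\dots,m\}$, define symmetric matrices by
$$x^\top\Lambda^-x=\sum_{i<m}(x_i-x_{i+1})^2,\qquad x^\top\Lambda^+x=x^\top\Lambda^-x+2x_1^2+2x_m^2.$$
Let $L^\pm$ be their direct sums over the blocks, and let $\mathcal E^\pm$ be the experiment (2) with $L^\pm$ in place of $L$. Since $(x-y)^2\le2x^2+2y^2$,
$$L^-\le L\le L^+.$$
Adding independent Gaussian noise of known covariance therefore turns $\mathcal E^-$ exactly into $\mathcal E_n$, and $\mathcal E_n$ exactly into $\mathcal E^+$. Hence $d(\mathcal E_n,\widetilde{\mathcal G})\le d(\mathcal E^+,\widetilde{\mathcal G})$ and $d(\widetilde{\mathcal G},\mathcal E_n)\le d(\widetilde{\mathcal G},\mathcal E^-)$, so
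$$\Delta(\mathcal E_n,\mathcal G_n)\le\max_\pm\Delta(\mathcal E^\pm,\widetilde{\mathcal G})+O(n^{1/4-\alpha}).\tag{4}$$

The experiments on the right have independent blocks. Fix either sign and write $\Lambda=\Lambda^\pm$. On one block we must compare
$$P_\theta=N(0,D_\theta+\ell^2\Lambda)\quad\text{and}\quad G_\theta=N(g(\theta),\ell I),\qquad\theta\in[a,R]^m.$$

## 3. Turning a covariance into a mean

**Lemma 3.** Let $Q$ be a measurable map from $\mathbb R^m$ to the orthogonal $m\times m$ matrices. There are Markov kernels $T,T'$, depending only on $Q$, with the following property. For every $\mu\in\mathbb R^m$ and every symmetric $A$ with $I+A>0$, both
$$H^2\big(TN(0,I+A),\,N(\mu,I)\big)\quad\text{and}\quad H^2\big(N(0,I+A),\,T'N(\mu,I)\big)$$
are at most
$$\sup_{0\le s\le1}\mathbb E\,\big|A(I+sA)^{-1}\xi_s-\sqrt2\,Q(\xi_s)\mu\big|^2,\qquad\xi_s\sim N(0,I+sA).$$

*Proof.* Let $(x_s)_{0\le s\le1}$ be the coordinate process under $m$-dimensional Wiener measure $\mathbb W$, and set
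$$Z=\int_0^1\sqrt{2s}\;Q(x_s/\sqrt s)^\top dx_s.$$
By Lévy's characterisation, $\int Q^\top dx$ is a Brownian motion. Thus $Z$, like $x_1$, is standard normal under $\mathbb W$. Let $T$ be the conditional law of $Z$ given $x_1$, and $T'$ that of $x_1$ given $Z$.

Define probability measures $\mathbb P$ and $\mathbb P'$ by
$$\frac{d\mathbb P}{d\mathbb W}=\frac{dN(0,I+A)}{dN(0,I)}(x_1),\qquad\frac{d\mathbb P'}{d\mathbb W}=e^{\mu^\top Z-|\mu|^2/2}.$$
The first density depends only on $x_1$. So under $\mathbb P$ we have $x_1\sim N(0,I+A)$ and $Z\sim TN(0,I+A)$. Likewise, under $\mathbb P'$ we have $Z\sim N(\mu,I)$ and $x_1\sim T'N(\mu,I)$. Both squared distances are therefore at most $\mathrm{KL}(\mathbb P\,\|\,\mathbb P')$.

Each density has the form $\exp(\int b^\top dx-\frac12\int|b|^2ds)$, with respective drifts
$$b_s=S_sx_s,\quad S_s:=A(I+sA)^{-1},\qquad\text{and}\qquad b'_s=\sqrt{2s}\,Q(x_s/\sqrt s)\mu.$$
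For $\mathbb P'$ this is the definition of $Z$. For $\mathbb P$, apply Itô's formula to $\frac12x_s^\top S_sx_s-\frac12\log\det(I+sA)$, which equals the log-density at $s=1$, and use $\partial_sS_s=-S_s^2$ and $\partial_s\log\det(I+sA)=\operatorname{tr}S_s$.

Under $\mathbb P$, the process $x_s-sx_1$ is still a Brownian bridge independent of $x_1$, so $x_s/\sqrt s\sim N(0,I+sA)$. In particular, the drifts are square integrable, and Girsanov's theorem gives
$$\mathrm{KL}(\mathbb P\,\|\,\mathbb P')=\frac12\,\mathbb E_{\mathbb P}\int_0^1|b_s-b_s'|^2ds=\frac12\int_0^1s\,\mathbb E\big|S_s\xi_s-\sqrt2\,Q(\xi_s)\mu\big|^2ds.\qquad\square$$

## 4. Choosing the orthogonal matrix

In our application, $S_s\xi_s$ will be close to $D_hu$, where $h$ is the unknown parameter and $u$ is a known function of $\xi_s$. We therefore approximate the map $h\mapsto D_hu$ by a multiple of an orthogonal map.

Let $\mathcal J_0$ consist of the single interval $\{1,\dots,m\}$. Obtain the partition $\mathcal J_{j+1}$ from $\mathcal J_j$ by splitting each non-singleton interval $J$ into halves $J',J''$ whose sizes differ by at most one. Then $\mathcal J_j$ has at most $2^j$ intervals, each of diameter at most $m2^{-j}$.

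Let $E_j$ be the operator that averages a vector over each interval of $\mathcal J_j$. For $h\in\mathbb R^m$, put
$$h^{(0)}=E_0h,\qquad h^{(j)}=(E_j-E_{j-1})h,\qquad\|h\|_*=\sum_{j\ge0}2^{j/2}\|h^{(j)}\|_\infty.$$
The sum is finite, $h=\sum_jh^{(j)}$, and $\|h\|_\infty\le\|h\|_*$. Let $\Pi_J$ be the coordinate projection onto $J$, and write $u_J=\Pi_Ju$.

**Lemma 4.** For each $u\in\mathbb R^m$ with no zero coordinate there is an orthogonal matrix $U(u)$, continuous in $u$, such that for all $h\in\mathbb R^m$ and $c>0$,
$$|D_hu-c\,U(u)h|\le3\sum_{j\ge0}\|h^{(j)}\|_\infty\Big(\sum_{J\in\mathcal J_j}\big(|u_J|-c\sqrt{\#J}\big)^2\Big)^{1/2}.$$

*Proof.* For each of the $m-1$ intervals $J$ that are split, set
$$e_J(u)=\frac{|u_{J''}|}{|u_J|}\,\frac{u_{J'}}{|u_{J'}|}-\frac{|u_{J'}|}{|u_J|}\,\frac{u_{J''}}{|u_{J''}|}.$$
This unit vector is supported in $J$, orthogonal to $u_J$, and proportional to $u$ on each half of $J$. So these vectors and $u/|u|$ form an orthonormal basis. For $u=\mathbf 1$ it is the Haar basis. Let $U(u)$ send the basis for $\mathbf 1$ to the basis for $u$.

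By the triangle inequality it suffices to treat each $h^{(j)}$ separately. For the constant vector $h^{(0)}$, the error is exactly $\|h^{(0)}\|_\infty\big||u|-c\sqrt m\big|$.

For $j\ge1$, the vector $h^{(j)}$ is a sum of pieces $f=\beta e_J(\mathbf 1)$, one for each non-singleton $J\in\mathcal J_{j-1}$. Let $f',f''$ be the values of such a piece on $J',J''$, and put
$$p=c\big(\sqrt{\#J'},\sqrt{\#J''}\big),\qquad q=\big(|u_{J'}|,|u_{J''}|\big).$$
In the orthonormal pair $u_{J'}/|u_{J'}|$, $u_{J''}/|u_{J''}|$, we have the coordinates
$$D_fu=(f'q_1,f''q_2),\qquad c\,U(u)f=c\beta\,(q_2,-q_1)/|q|.$$
The definition of $e_J(\mathbf 1)$ gives
$$(f'p_1,f''p_2)=c\beta\,(p_2,-p_1)/|p|,$$
and in particular $c|\beta|\le\|f\|_\infty|p|$. Comparing both vectors with this one yields
$$|D_fu-c\,U(u)f|\le\|f\|_\infty|q-p|+c|\beta|\,\Big|\frac q{|q|}-\frac p{|p|}\Big|\le3\|f\|_\infty|q-p|.$$
The errors from different $J\in\mathcal J_{j-1}$ have disjoint supports, so their squared norms add. $\square$

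## 5. One block

Fix a centre $t\in[a,R]$ and put
$$V=(tI+\ell^2\Lambda)^{-1},\qquad c=\sqrt{2/\ell}\;g'(t),\quad\text{so that}\quad c^2=\frac1{4t^{3/2}\ell}.$$

**Lemma 5.** For every interval $J\subset\{1,\dots,m\}$ and every $h\in\mathbb R^m$,
$$\|\Pi_JV\|_F=c\sqrt{\#J}+O(1),\tag{5}$$
$$\|V^{1/2}D_hV^{1/2}-D_hV\|_F\lesssim\|h\|_*.\tag{6}$$
In particular, $\|V\|_F\asymp1/r$ by (3).

*Proof.* Delete $k$ of the squares from the quadratic form of $\Lambda$. Call the resulting matrix $\Lambda'$, and put $V'=(tI+\ell^2\Lambda')^{-1}$. Then $V-V'=\ell^2V(\Lambda'-\Lambda)V'$ has rank at most $k$, and $\|V-V'\|\le2/a$. Hence
$$\|V-V'\|_F\lesssim\sqrt k.\tag{7}$$

For (5), delete the end terms, if present, and the terms linking $J$ to its complement. These are at most four squares. The $J$-block of $\Lambda'$ is then the path Laplacian on $\nu=\#J$ points, with eigenvalues $2-2\cos(\pi i/\nu)$, $0\le i<\nu$. The function $\varphi(x)=(t+2\ell^2-2\ell^2\cos\pi x)^{-2}$ is decreasing on $[0,1]$ and at most $a^{-2}$, so
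$$\|\Pi_JV'\|_F^2=\sum_{i=0}^{\nu-1}\varphi(i/\nu)=\nu\int_0^1\varphi+O(1).$$
Differentiating the elementary identity $\int_0^1\varphi^{1/2}=(t^2+4t\ell^2)^{-1/2}$ in $t$ gives
$$\int_0^1\varphi=\frac{t+2\ell^2}{(t^2+4t\ell^2)^{3/2}}=c^2+O(\ell^{-3}).$$
Since $\nu\le n\lesssim\ell^2$, we get $\|\Pi_JV'\|_F^2=c^2\nu+O(1)$. Taking square roots and using (7) proves (5).

For (6), work in an eigenbasis of $V$, with eigenvalues $w_i$. Since $|\sqrt{w_iw_k}-w_k|\le|w_i-w_k|$, the left side of (6) is at most $\|VD_h-D_hV\|_F$. Now delete the fewer than $2^j$ squares linking different intervals of $\mathcal J_j$. The resulting $V'$ commutes with $D_{h^{(j)}}$, so (7) gives
$$\|VD_{h^{(j)}}-D_{h^{(j)}}V\|_F\lesssim2^{j/2}\|h^{(j)}\|_\infty.$$
Summing over $j$ proves (6). $\square$

**Proposition 6.** For each $t\in[a,R]$ there are Markov kernels $T_t,T_t'$ such that, for all $\theta\in[a,R]^m$,
$$H(T_tP_\theta,G_\theta)+H(P_\theta,T'_tG_\theta)\lesssim v+v^2/r,\qquad v=\|\theta-t\mathbf 1\|_*.$$

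*Proof.* Put
$$h=\theta-t\mathbf 1,\qquad A=V^{1/2}D_hV^{1/2},\qquad\mu=\big(g(\theta)-g(t)\mathbf 1\big)/\sqrt\ell.$$
Invertible affine maps depending only on $t$ turn $P_\theta$ into $N(0,I+A)$ and $G_\theta$ into $N(\mu,I)$. Apply Lemma 3 with $Q(\xi)=U(V\xi)$, setting $Q=I$ on the null set where this is undefined. This map does not depend on $\theta$.

Fix $s\in[0,1]$. Let $\xi\sim N(0,I+sA)$ and $u=V\xi$, and write $\|X\|_2=(\mathbb E|X|^2)^{1/2}$. We must show that
$$\big\|A(I+sA)^{-1}\xi-\sqrt2\,U(u)\mu\big\|_2\lesssim v+v^2/r.$$

The spectrum of $I+A=V^{1/2}(D_\theta+\ell^2\Lambda)V^{1/2}$ lies in $[a/R,R/a]$, and hence so does that of $I+sA$. Thus $\|F\xi\|_2\lesssim\|F\|_F$ for every matrix $F$. Also $\|A\|\lesssim v$, and $\|A\|_F\lesssim v/r$ by Lemma 5. We make three replacements.

*(i) From $A(I+sA)^{-1}\xi$ to $D_hu$.* We have $A(I+sA)^{-1}-A=-sA^2(I+sA)^{-1}$. Together with (6), this gives
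$$\|A(I+sA)^{-1}\xi-D_hu\|_2\lesssim\|A\|\,\|A\|_F+\|A-D_hV\|_F\lesssim v^2/r+v.$$

*(ii) From $D_hu$ to $c\,U(u)h$.* For an interval $J$, write $u_J=F\zeta$, where $\zeta$ is standard normal and $F=\Pi_JV(I+sA)^{1/2}$. Then
$$\mathbb E\big(|u_J|-\|F\|_F\big)^2\le\frac{\operatorname{Var}|F\zeta|^2}{\|F\|_F^2}=\frac{2\|F^\top F\|_F^2}{\|F\|_F^2}\le2\|F\|^2\lesssim1.$$
Since $\|(I+sA)^{1/2}-I\|\le\|A\|\lesssim v$, (5) gives $\|F\|_F=c\sqrt{\#J}+O(1+v/r)$. Hence, uniformly in $J$,
$$\big\||u_J|-c\sqrt{\#J}\big\|_2\lesssim1+v/r.$$
Lemma 4 and Minkowski's inequality now give
$$\|D_hu-c\,U(u)h\|_2\lesssim\sum_j\|h^{(j)}\|_\infty\,2^{j/2}(1+v/r)=v+v^2/r.$$

*(iii) From $c\,U(u)h$ to $\sqrt2\,U(u)\mu$.* By orthogonality, Taylor's formula for $g$, and (3), the error is
$$|ch-\sqrt2\,\mu|\lesssim\sqrt{m/\ell}\;\|h\|_\infty^2\lesssim v^2/r.$$

Adding the three bounds proves the proposition. $\square$

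## 6. Proof of Theorem 1

Group the blocks into $K/2$ adjacent pairs. By (1), $\theta$ varies by $O(r)$ on each pair. Each block will supply the centre $t$ for its partner.

**The size of $v$.** On a block, let $h=\theta-t\mathbf 1$. For $j\ge1$, (1) gives $\|h^{(j)}\|_\infty\lesssim2^{-j\alpha}r$. Because $\alpha>1/2$, the series $\sum_j2^{j(1/2-\alpha)}$ converges. So for any index $i$ in the pair,
$$v=\|\theta-t\mathbf 1\|_*\lesssim|t-\theta_i|+r.\tag{8}$$

**Estimating a centre.** Fix a finite $r$-net of $[a,R]$. From a single block, in either model, we construct an estimator $\hat t$ with values in the net such that
$$\mathbb E|\hat t-\theta_i|^4\lesssim r^4\quad\text{for all $i$ in the pair.}\tag{9}$$

Under $G_\theta$, the average of the coordinates is normal with mean $g(\theta_i)+O(r)$ and variance $\ell/m\asymp r^2$. Choose $\hat t$ so that $g(\hat t)$ is nearest to this average. Then (9) holds because $g$ is bi-Lipschitz on $[a,R]$.

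For $X\sim P_\theta$, take $V=(RI+\ell^2\Lambda)^{-1}$ and choose $\hat t$ nearest to
$$\frac{|VX|^2-\ell^2\operatorname{tr}(V\Lambda V)}{\|V\|_F^2}.$$
This statistic has mean $\operatorname{tr}(D_\theta V^2)/\operatorname{tr}(V^2)$, which is a weighted average of the coordinates of $\theta$. Also $\operatorname{Cov}(VX)\le V$, so its fourth central moment is at most $60\|V\|_F^{-4}\lesssim r^4$. This proves (9).

With the centre $t=\hat t$, (8) and (9) give, on either block of the pair,
$$\mathbb E(v+v^2/r)^2\lesssim r^2.\tag{10}$$

**Exchanging the blocks.** Let $P^1\otimes P^2$ and $G^1\otimes G^2$ be the laws of a pair in the two models. Keep the first block, compute $\hat t$ from it, and apply $T_{\hat t}$ to the second block. Conditioning on the first block, Proposition 6 and (10) show that the resulting law is within $O(r)$ of $P^1\otimes G^2$ in Hellinger distance.

Next keep the second block, compute the Gaussian version of $\hat t$ from it, and apply $T_{\hat t}$ to the first block. This takes $P^1\otimes G^2$ to within $O(r)$ of $G^1\otimes G^2$.

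By contraction and the triangle inequality, the composed kernel takes $P^1\otimes P^2$ to within $O(r)$ of $G^1\otimes G^2$. The same two steps with $T'$ give the reverse direction. None of these kernels depends on $\sigma$.

The $K/2$ pairs are independent, so subadditivity of $H^2$ gives
$$\Delta(\mathcal E^\pm,\widetilde{\mathcal G})\lesssim\sqrt K\,r=K^{1/2-\alpha}\asymp n^{-(2\alpha-1)/(8\alpha+4)}.$$
The remaining term in (4) is of smaller order. This proves Theorem 1. $\blacksquare$

## 7. Proof of Theorem 2

We use an oscillation that is easier to detect in $\mathcal G_n$ than in $\mathcal E_n$. Fix $\kappa\in(0,1)$; the constants below do not depend on $\kappa$. Put
$$t=\frac{a+R}2,\qquad\eta=\frac{R-a}8,\qquad p=\frac{\kappa\ell}n,\qquad f(x)=\eta\sqrt p\,\sin(2\pi x/p).$$
For $\alpha\le1/2$ and $x,y\in[0,1]$,
$$|f(x)-f(y)|\le\eta\sqrt{4\pi|x-y|}\le3.6\,\eta\,|x-y|^\alpha.$$
Since $\|f\|_\infty\to0$, both $\sigma^2=t$ and $\sigma^2=t+f$ are admissible for large $n$.

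**In $\mathcal G_n$**, the squared distance between the two drifts, divided by the noise variance, is
$$\frac n\ell\int_0^1\big(g(t+f)-g(t)\big)^2\longrightarrow\tfrac12\,g'(t)^2\eta^2\kappa.$$
So the two laws have total variation distance at least $c_1\sqrt\kappa$ for large $n$, with $c_1>0$.

**In $\mathcal E_n$**, let $V=(tI+\ell^2L)^{-1}$, $F_i=n\int_0^{i/n}f$ and $h_i=F_i-F_{i-1}$. By (2), a linear change of variables turns the two laws into $N(0,I)$ and $N(0,I+A)$, where $A=V^{1/2}D_hV^{1/2}$.

Since $f$ integrates to zero over each period, $|F_i|\le\kappa\ell\|f\|_\infty$. Summation by parts, with $x_{n+1}=0$, gives
$$|x^\top D_hx|=\Big|\sum_{i=1}^nF_i(x_i^2-x_{i+1}^2)\Big|\le2\kappa\ell\|f\|_\infty\,|x|\,(x^\top Lx)^{1/2}\lesssim\kappa\|f\|_\infty\,x^\top V^{-1}x.$$
Thus $\|A\|\lesssim\kappa\|f\|_\infty\to0$.

The matrix $L$ dominates the path Laplacian, whose eigenvalues satisfy $2-2\cos(\pi i/n)\ge4i^2/n^2$ for $0\le i<n$. Hence $\operatorname{tr}V\lesssim n/\ell$. The trace norm of $A$ is at most $\|f\|_\infty\operatorname{tr}V$, so
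$$\|A\|_F^2\le\|A\|\,\|f\|_\infty\operatorname{tr}V\lesssim\kappa\|f\|_\infty^2\,n/\ell\lesssim\kappa^2.$$
The Kullback–Leibler divergence is $\frac12\operatorname{tr}\big(A-\log(I+A)\big)$, which is at most $\|A\|_F^2$ once $\|A\|\le1/2$. So the two laws have total variation distance at most $c_2\kappa$.

Markov kernels do not increase total variation distance. Therefore, for large $n$,
$$2\,d(\mathcal E_n,\mathcal G_n)\ge c_1\sqrt\kappa-c_2\kappa.$$
The right side is positive for small fixed $\kappa$. $\blacksquare$
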